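\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ol}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{\|#1\|_{\mathbb T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{Intersection and Overlap Numbers of Graphs\\ with a Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
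In a {\it $p$-intersection representation} of a graph, two vertices are adjacent
exactly when their sets share at least $p$ elements.  In a {\it $p$-overlap
representation}, adjacency also requires each set to have at least $p$ elements
outside the other.  For $p=1$, both models need about $n^2/4$ elements on some
$n$-vertex graphs.  We show that a free choice of $p$ makes both nearly linear,
and that it separates them.
(1) Every $n$-vertex graph has a $p$-overlap representation with $O(n)$ elements
for some $p$, and this order is optimal.
(2) Every $n$-vertex graph has a $p$-intersection representation with
$O(n\log n)$ elements for some $p$; in fact, the intersection sizes can be
prescribed exactly.
(3) For some $n$-vertex graphs, every $p$-intersection representation, for every
$p$, has $\Omega(n\sqrt{\log n/\log\log n})$ elements.
\end{abstract}

\section{Introduction}

How large a ground set is needed to represent an arbitrary $n$-vertex graph by
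sets?  When adjacency means that the sets intersect, Erd\H{o}s, Goodman, and
P\'osa~\cite{EGP} showed that the answer is $\lfloor n^2/4\rfloor$.
Rosgen~\cite{Ros} (see also~\cite{RS}) raised the question for {\it overlap
representations}, where adjacency means that the sets intersect and are
incomparable.  Cranston, Korula, LeSaulnier, Milans, Stocker, Vandenbussche, and
West~\cite{CKL} found the answer $\lfloor n^2/4-n/2-1\rfloor$ for $n\ge14$.  Thus
the two rules have nearly the same worst case, and both are far from the linear
lower bound given by counting.

Jacobson, McMorris, and Scheinerman~\cite{JMS} added a threshold to the first
rule.  For an integer $p\ge1$, a {\it $p$-intersection representation} of $G$
assigns a finite set $f(v)$ to each vertex so that $uv\in E(G)$ if and only if
$|f(u)\cap f(v)|\ge p$.  Its {\it size} is the number of elements used, and
$\theta_p(G)$ is the least size.  For fixed $p$ the worst case is still
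quadratic, by the work of Chung and West~\cite{CW} on complete bipartite graphs;
see also~\cite{Eat,EGR}.  Eaton and R\"odl~\cite{ER} let the threshold depend on
the graph and studied
\[
\theta(G)=\min_p\theta_p(G).
\]
They bounded $\theta(G)$ in terms of the maximum degree and density of $G$ or its
complement, which is effective when one of the two is sparse.  For general
graphs, we know of no earlier upper bound close to linear, and of no lower bound
of larger order than the linear one.  (If only the pairs across a bipartition
must be represented correctly, as in~\cite{Juk}, then $n$ elements trivially
suffice.  The difficulty is to control all pairs at once.)

The overlap rule admits a threshold in the same way.  In a {\it $p$-overlap
representation} of $G$, we have $uv\in E(G)$ if and only if
\[
\min\{|f(u)\cap f(v)|,\ |f(u)-f(v)|,\ |f(v)-f(u)|\}\ge p .
\]
For $p=1$ this is the rule of~\cite{CKL,Ros}; thresholds on the differences alone
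are treated in~\cite{FK}.  Let $\ol^*(G)$ be the least size of a $p$-overlap
representation of $G$, over all $p$.

We prove that there are constants $c,C>0$ such that for large $n$, with maxima
taken over all $n$-vertex graphs,
\[
\frac n2-1\le\max\ol^*(G)\le Cn
\qquad\text{and}\qquad
cn\sqrt{\frac{\log n}{\log\log n}}\le\max\theta(G)\le Cn\log n .
\]
The first pair of bounds determines the order of magnitude.  The second leaves a
gap of $\sqrt{\log n\log\log n}$, but it shows that the extremal value of
$\theta$ is $n^{1+o(1)}$ and is not $O(n)$.  In particular, overlap is more
economical than intersection by an unbounded factor in the worst case.

Section 2 treats overlap representations, using discrepancy.  In Section 3 we
construct $n$ subsets of an $O(n\log n)$-set with prescribed intersection sizes.
Section 4 proves an anticoncentration inequality for inner products, and
Section 5 applies it to obtain the lower bound on $\theta$.

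Several ideas have precedents.  Proving the existence of exact combinatorial
structures by Fourier inversion goes back to de Launey and Levin~\cite{dLL} and
to Kuperberg, Lovett, and Peled~\cite{KLP}.  For orthogonal sign vectors,
Davis~\cite{Dav} carried this method down to length of order $n^3$.  The scale
$n\log n$ appears for one vector and independent random constraints in the work
of Altschuler and Niles-Weed~\cite{AN}; our constraints are themselves solutions
of earlier systems.  Rao and Yehudayoff~\cite{RY} proved anticoncentration of
inner products when the two entropies together exceed that of the whole cube by
a constant factor, whereas our entropies are much smaller.  Cutting a measure into
concentrated pieces is an idea of Austin~\cite{Aus}, and the conditioning
argument in Section 5 is a form of correlation rounding~\cite{RT}.

Logarithms are natural, and $[t]=\{1,\dots,t\}$.  We write $|x|$ for the
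Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius
norms, $\tn u$ for the distance from $u$ to the nearest integer, $\one$ for the
all-ones vector, and $H$ for entropy.

We begin with the reason that intersection is the harder model: a complete
bipartite graph forces most intersection sizes to be close to the threshold.

\begin{lemma}[\rm Rigidity Bound]\label{rigid}
If $f$ is a $p$-intersection representation of $K_{m/2,m/2}$ by subsets of $[t]$,
then $\sum_{u\ne v}\bigl||f(u)\cap f(v)|-p\bigr|\le mt$, where the sum is over
ordered pairs.
\end{lemma}
\begin{proof}
Let $x_u$ be the incidence vector of $f(u)$, and let $\sigma_u=\pm1$ according to
the part containing $u$.  For $u\ne v$ we have
$\sigma_u\sigma_v(\ip{x_u,x_v}-p)=-|\ip{x_u,x_v}-p|$.  Also
$\sum_{u\ne v}\sigma_u\sigma_v=-m$.  Hence
\[
0\le\Bigl|\sum_u\sigma_ux_u\Bigr|^2
=\sum_u|f(u)|-pm-\sum_{u\ne v}|\ip{x_u,x_v}-p|.\qedhere
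\]
\end{proof}

\section{Overlap Representations of Linear Size}

In the overlap model, a nonadjacent pair may have an unusually small or an
unusually large intersection.  We choose between these options so that the
deviations cancel.  The tool is Spencer's theorem~\cite{Spe}, in the form obtained
by combining it with the rounding theorem of Lov\'asz, Spencer, and
Vesztergombi~\cite{LSV}.

\begin{lemma}[\cite{LSV,Spe}]\label{round}
There is a constant $K\ge1$ such that for all $m,t$ and all
$v_1,\dots,v_m,y\in[-1,1]^t$, some $x\in\{\pm1\}^t$ satisfies
$|\ip{v_i,x-y}|\le K\sqrt m$ for all $i$.
\end{lemma}

\begin{theorem}\label{overlap}
Every $n$-vertex graph $G$ satisfies $\ol^*(G)=O(n)$, and almost every
$n$-vertex graph satisfies $\ol^*(G)>n/2-1$.
\end{theorem}
\begin{proof}
Subsets of $[t]$ represent at most $(t+1)2^{nt}$ graphs on $[n]$, over all
thresholds.  This is $o(2^{\binom n2})$ for $t\le n/2-1$, which proves the second
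claim.

For the first, let $V(G)=[n]$.  Take a power $N$ of $2$ with $n<N\le2n$, and take
pairwise orthogonal vectors $h_0=\one,h_1,\dots,h_n$ in $\{\pm1\}^N$.  For
$u=1,\dots,n$ in turn, choose $\sigma_u\in\{0,\pm1\}^n$ with support exactly
$\{v<u\colon uv\notin E(G)\}$ so that
\[
\Bigl|\sum_v\sigma_u(v)h_v(j)\Bigr|\le2K\sqrt n\quad(j\in[N]),
\qquad|\ip{\sigma_u,\sigma_v}|\le2K\sqrt n\quad(v<u).
\]
There are at most $3n$ constraints, so Lemma~\ref{round} with $y=0$ provides
$\sigma_u$.  Put $\eps=1/(8K)$, $R=\lceil1024K^2\rceil$, and $t=RN$.  Form
$y_u\in[-1,1]^t$ by concatenating $R$ copies of
$\frac12(h_u+\eps n^{-1/2}\sum_v\sigma_u(v)h_v)$.  Then $\ip{y_u,\one}=0$, and for
$v<u$,
\[
\ip{y_u,y_v}=\Delta\bigl(\sigma_u(v)+\eps n^{-1/2}\ip{\sigma_u,\sigma_v}\bigr),
\qquad\text{where }\Delta=\frac{\eps t}{4\sqrt n}\ge32K\sqrt n .
\]
Thus $|\ip{y_u,y_v}|$ is at most $\Delta/4$ on edges and at least $3\Delta/4$ on
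non-edges.

Now round each $y_u$ in turn to $x_u\in\{\pm1\}^t$, applying Lemma~\ref{round} to
$\one$ and the current versions of the other $n-1$ vectors.  Each inner product
changes by at most $2K\sqrt n$ in total, and $|\ip{x_u,\one}|\le K\sqrt n$.  Let
$f(u)=\{j\colon x_u(j)=1\}$.  Up to an error of $2K\sqrt n$, four times the size of
$f(u)\cap f(v)$ is $t+\ip{x_u,x_v}$, and four times the size of either difference
is $t-\ip{x_u,x_v}$.  So four times the least of the three sizes is within
$4K\sqrt n\le\Delta/8$ of $t-|\ip{y_u,y_v}|$.  It is therefore at least
$t-3\Delta/8$ on edges and at most $t-5\Delta/8$ on non-edges.  Take
$p=\lceil(t-\Delta/2)/4\rceil$.
\end{proof}

\section{Sets with Prescribed Intersections}

By Lemma~\ref{rigid}, errors of order $\sqrt n$ cannot be tolerated in the
intersection model.  We remove the errors entirely.

Fix a symmetric $n\times n$ matrix $(a_{ij})$ with entries in $\{-1,0,1\}$.  Let
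$t=4\lceil Cn\log n\rceil$, where $C$ is a large absolute constant and $n$ is
large in terms of $C$.  With $x_0=\one$, we seek $x_1,\dots,x_n\in\{\pm1\}^t$ such
that
\begin{equation}\label{gram}
\ip{x_0,x_i}=0\quad(i\ge1),\qquad\ip{x_i,x_j}=4a_{ij}\quad(1\le i<j).
\end{equation}
We choose the vectors one at a time.  A pseudorandom list will have an extension,
and a random extension will be spread out enough to keep the list pseudorandom.

Suppose that $x_1,\dots,x_m$ satisfy \eqref{gram}, where $0\le m<n$, and let $X$ be
the matrix with rows $x_0,\dots,x_m$.  For $\xi=(\xi_0,\dots,\xi_m)$, write
$s=s(\xi)=X^T\xi$.  Since $\|XX^T-tI\|\le4n$,
\begin{equation}\label{iso}
t|\xi|^2/2\le|s|^2\le2t|\xi|^2 .
\end{equation}
For $1\le q\le t$, put $\ell(q)=\log(et/q)$.  A vector $k\in\Z^t$ with $|k|^2=q$ is
a sum of at most $q$ signed coordinate vectors, so there are at most
$\binom{2t+q}q\le e^{3q\ell(q)}$ such vectors.  Note also that
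$\sum_qe^{-2q\ell(q)}=o(1)$.

\begin{definition}
With $C_1=6000$, the matrix $X$ is {\it good} if
\begin{itemize}
\item[(G1)] $\frac1t\sum_j\cos2\pi s_j\le\prod_{i=0}^m\cos2\pi\xi_i+\frac18$ for all
$\xi\in\R^{m+1}$, and
\item[(G2)] $|Xk|^2\le C_1q(n+q\ell(q))$ whenever $k\in\Z^t$ and $1\le q=|k|^2\le t$.
\end{itemize}
\end{definition}

Let $\Gamma=\{\gamma\in(\frac12\Z)^{m+1}\colon\sum_i\gamma_i\in\Z\}$.  The dual
lattice $\Gamma^*$ consists of the integer vectors whose coordinates all have the
same parity; it contains the columns of $X$.  Let $D$ be the set of points having
$0$ as a nearest point of $\Gamma$.  It lies in $[-\frac12,\frac12]^{m+1}$ and
contains the ball of radius $1/4$.

\begin{lemma}\label{decay}
If $X$ is good and $\xi\in D$, then
$\sum_j\tn{s_j}^2\ge\frac t{160}\min\{1,|\xi|^2\}$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a point of $(\frac12\Z)^{m+1}$ nearest to $\xi$.  If
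$\gamma\notin\Gamma$, then $\prod\cos2\pi\xi_i\le0$.  Otherwise the product is at
most $e^{-2\pi^2|\xi-\gamma|^2}\le e^{-2\pi^2|\xi|^2}$.  Hence for $|\xi|\ge1/8$ it
is at most $3/4$, and (G1) yields
$t/8\le\sum_j(1-\cos2\pi s_j)\le2\pi^2\sum_j\tn{s_j}^2$, which suffices.  For
$0<|\xi|<1/8$, choose an integer $M$ with $1/8\le M|\xi|\le1/4$, apply the first
case to $M\xi$, and use $\tn{Ms_j}\le M\tn{s_j}$.
\end{proof}

The next proof uses the Pr\'ekopa--Leindler inequality: if nonnegative integrable
functions satisfy $F_0(\frac{y+z}2)\ge\sqrt{F_1(y)F_2(z)}$ for all $y$ and $z$, then
$\int F_0\ge(\int F_1\int F_2)^{1/2}$.  It lets us compare the parts of a Fourier
integral without evaluating any of them.

\begin{lemma}[\rm Extension Lemma]\label{extend}
Let $X$ be good, and let $a=(0,a_{1,m+1},\dots,a_{m,m+1})$.  The system $Xx=4a$ has
a solution in $\{\pm1\}^t$, and a uniformly random solution $x$ satisfies
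$\E e^{\ip{h,x}}\le2e^{71|h|^2}$ for all $h\in\R^t$.
\end{lemma}
\begin{proof}
For $r\in(-1,1)^t$, let $P_r$ be the probability that $Xx=4a$ when the signs $x_j$
are independent with means $r_j$.  Since $4\mid t$, the vector
$\frac12(Xx-4a)=X\frac{x+\one}2-(\frac t2,0,\dots,0)-2a$ always lies in $\Gamma^*$.
Hence for any fundamental domain $\Omega$ of $\Gamma$,
\begin{equation}\label{inv}
P_r\vol(\Omega)=\int_\Omega e^{-4\pi\ii\ip{\xi,a}}
\prod_j(\cos\pi s_j+\ii r_j\sin\pi s_j)\,d\xi .
\end{equation}
Define an even function $V$ on $[-\frac12,\frac12]$ by $V(0)=V'(0)=0$ and
$V''(u)=\pi^2\min\{\sec^2\pi u,2\}$.  Then $V''\ge\pi^2$ and $V\le\pi^2/4$.  Also
$e^{-V(u)}\ge\cos\pi u$, with equality for $|u|\le1/4$.  Put
$w(\xi)=\exp(-\sum_jV(\tn{s_j}))$.  Since
$\cos^2\pi u+r_j^2\le e^{-2V(u)}(1+140r_j^2)$, the integrand in \eqref{inv} has
modulus at most $e^{70|r|^2}w$.

For $k\in\Z^t$, let $Q_k=\{\xi\colon|s_j-k_j|\le\frac12\text{ for all }j\}$, and let
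$Z_k=\int_{Q_k}w$.  Discard the cells $Q_k$ of volume zero.  The others are
polytopes that tile $\R^{m+1}$, and $\Gamma$ permutes them freely.  Let $d_k$ be
the minimum of $|s-k|$ on $Q_k$.  From each orbit choose one cell for which this
minimum is attained at a point of $D$; from the orbit of $Q_0$, choose $Q_0$.  Let
$\Omega$ be the union of the chosen cells.

{\it Step 1: $Z_k\le e^{-d_k^2}Z_0$.}  For $\xi,\xi'\in Q_k$, we have
$(\xi-\xi')/2\in Q_0$.  Apply the strong convexity of $V$ to $s_j(\xi)-k_j$ and
$k_j-s_j(\xi')$, and sum over $j$.  Since $\pi^2/2\ge2$, this gives
\begin{equation}\label{mid}
w\Bigl(\frac{\xi-\xi'}2\Bigr)\ge\sqrt{w(\xi)w(\xi')}\,
\exp\Bigl(2\Bigl|s\Bigl(\frac{\xi+\xi'}2\Bigr)-k\Bigr|^2\Bigr).
\end{equation}
The last factor is at least $e^{d_k^2}$.  Apply Pr\'ekopa--Leindler to
$F_0=e^{-d_k^2}w1_{Q_0}$, $F_1=w1_{Q_k}$, and $F_2(z)=F_1(-z)$.

{\it Step 2: $\int_\Omega w=(1+o(1))Z_0$.}  It suffices to show that
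$\sum e^{-d_k^2}=o(1)$, summed over the chosen $k\ne0$.  Let $\xi\in D\cap Q_k$
attain $d_k$, so $d_k^2\ge\frac t{160}\min\{1,|\xi|^2\}$ by Lemma~\ref{decay}.  Let
$\delta$ be a small absolute constant, chosen before $C$.

At most $2nt$ of the hyperplanes $s_j\in\Z+\frac12$ meet the cube $(-1,1)^{m+1}$,
so at most $(2nt+1)^n\le n^{3n}$ cells meet $D$.  The cells with $|\xi|\ge\delta$
therefore contribute at most $n^{3n}e^{-\delta^2t/160}$, which is $o(1)$ when $C$
is large.

Suppose that $|\xi|<\delta$, and let $q=|k|^2$.  Since $k_js_j\ge k_j^2/2$ for all
$j$, we have $q/2\le\ip{k,s}=\ip{Xk,\xi}$.  With \eqref{iso}, this gives
$q\le8\delta^2t$.  With (G2), it gives
\[
d_k^2\ge\frac t{160}\cdot\frac{q^2}{4|Xk|^2}\ge\frac{tq}{640C_1(n+q\ell(q))}
\ge5q\ell(q).
\]
The last inequality holds because $q\ell(q)^2\le t/(6400C_1)$ when $\delta$ is
small, and $n\ell(q)\le2n\log n\le t/(6400C_1)$ when $C$ is large.  These cells
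contribute at most $\sum_qe^{-2q\ell(q)}=o(1)$.

{\it Step 3: $P_0\vol(\Omega)=(1+o(1))Z_0$.}  For $k=0$, \eqref{iso} shows that the
last factor in \eqref{mid} is at least $\exp(\ip{v,(\xi+\xi')/2}-|v|^2/(4t))$ for
every vector $v$.  By Pr\'ekopa--Leindler again,
$\int_{Q_0}we^{\ip{v,\xi}}\le e^{|v|^2/(4t)}Z_0$.  Thus a random point of $Q_0$ with
density $w/Z_0$ satisfies
\[
\PP(|\ip{v,\xi}|\ge u)\le2e^{-tu^2/|v|^2}.
\]
The vector $a$ and the $t$ columns of $X$ have squared norm at most $n$.  So with
probability $1-o(1)$ we have $|\ip{a,\xi}|\le(n/t)^{1/4}$ and $|s_j|\le1/4$ for all
$j$.  At such points the integrand in \eqref{inv} for $r=0$ is $(1+o(1))w$.
Elsewhere its modulus is at most $w$, so Step 2 proves the claim.

In particular $P_0>0$, and $P_r\le2e^{70|r|^2}P_0$ for all $r$.  With
$r_j=\tanh h_j$, a uniformly random solution satisfies
$\E e^{\ip{h,x}}=(P_r/P_0)\prod_j\cosh h_j\le2e^{71|h|^2}$.
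\end{proof}

\begin{theorem}\label{exact}
There is a constant $C$ such that the following holds for large $n$ and
$t=4\lceil Cn\log n\rceil$.  For every symmetric $n\times n$ matrix $(a_{ij})$ with
entries in $\{-1,0,1\}$, there are sets $A_1,\dots,A_n\subseteq[t]$ of size $t/2$
such that $|A_i\cap A_j|=t/4+a_{ij}$ for $i\ne j$.
\end{theorem}
\begin{proof}
Given \eqref{gram}, the sets $A_i=\{j\colon x_i(j)=1\}$ are as desired.  Start with
$x_0$, which forms a good matrix.  As long as the current matrix is good, choose
the next row uniformly among the solutions in Lemma~\ref{extend}.  It suffices to
show for $1\le m<n$ that, with probability $1-o(1/n)$, either the process stops
before $x_m$ is chosen or $x_0,\dots,x_m$ form a good matrix.

Suppose that $y_i\in\R^t$ is determined by $x_0,\dots,x_{i-1}$ and that
$|y_i|\le\sigma_i$, where the $\sigma_i$ are constants with
$\sum\sigma_i^2\le\sigma^2$.  Iterating the bound in Lemma~\ref{extend} and using
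Markov's inequality yields
\begin{equation}\label{tail}
\PP\Bigl(x_m\text{ is chosen and }\sum_{i=1}^m\ip{y_i,x_i}\ge u\Bigr)
\le2^ne^{-u^2/(284\sigma^2)} .
\end{equation}

For (G1), fix $\xi$ and put $F_i=\sum_j\cos2\pi(\xi_0x_0(j)+\dots+\xi_ix_i(j))$.  By
the addition formula, $F_i=\cos(2\pi\xi_i)F_{i-1}+\sin(2\pi\xi_i)\ip{z_i,x_i}$, where
$z_i\in[-1,1]^t$ is determined by the earlier rows.  Hence
\[
F_m-t\prod_{i=0}^m\cos2\pi\xi_i=\sum_{i=1}^m\alpha_i\ip{z_i,x_i},
\qquad\text{where }\alpha_i=\sin2\pi\xi_i\prod_{l>i}\cos2\pi\xi_l .
\]
The sum $\sum\alpha_i^2$ telescopes and is at most $1$.  By \eqref{tail}, the left
side reaches $t/16$ with probability at most $2^ne^{-t/10^5}$.  When $C$ is large,
we can take a union bound over the at most $n^{2n}$ points of $[0,1)^{m+1}$ whose
coordinates are multiples of $n^{-2}$.  Both sides of (G1) have period $1$ in each
coordinate, and they change by $O(1/n)$ when $\xi$ is rounded to this grid.  So
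(G1) fails with probability $o(1/n)$.

For (G2), fix $k$ with $|k|^2=q$, and fix $v$ in a $\frac12$-net of size at most
$5^n$ in the unit sphere of $\R^m$.  Apply \eqref{tail} with $y_i=v_ik$ and
$u^2=284q(4n+5q\ell(q))$.  Summed over all $k$ and $v$, the probabilities total at
most $10^ne^{-4n}\sum_qe^{-2q\ell(q)}\le e^{-n}$.  Outside these events,
$\sum_{i=1}^m\ip{k,x_i}^2\le4u^2$.  Since $\ip{k,x_0}^2\le q^2$, (G2) follows.
\end{proof}

\begin{corollary}\label{upper}
Every $n$-vertex graph $G$ satisfies $\theta(G)=O(n\log n)$.
\end{corollary}
\begin{proof}
Put $a_{ij}=0$ on edges and $a_{ij}=-1$ on non-edges, and take $p=t/4$.
\end{proof}

These sets are at Hamming distance $t/2$ on edges and $t/2+2$ on non-edges.  Thus
every $n$-vertex graph is also an induced subgraph of a power of a hypercube of
dimension $O(n\log n)$.

\section{Inner Products of Independent Vectors}

For the lower bound we need to know that independent random sets seldom meet in
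nearly a prescribed number of elements.  This is false in general, so we first cut
their distributions into suitable pieces.

In Sections 4 and 5, $t$ is large, $\La=\log t$, and $C$ denotes absolute constants
that may change from line to line.  For a random vector $x$, put $\bar x=x-\E x$.
A primed random vector is an independent copy, and $g$ is a standard Gaussian
vector in $\R^t$.  We use Gaussian concentration (see~\cite{BLM}): if $\Phi$ is
$1$-Lipschitz, then $\Phi(g)$ has variance at most $1$, and
$\PP(\Phi(g)\le\E\Phi(g)-u)\le e^{-u^2/2}$.  Moreover, if $Y$ has relative entropy
$\mathcal D$ with respect to $g$, then
\begin{equation}\label{transport}
|\E\Phi(Y)-\E\Phi(g)|\le\sqrt{2\mathcal D}.
\end{equation}

\begin{definition}
A random vector $x\in\{0,1\}^t$ with covariance matrix $\Sigma$ is {\it regular} if
for every event $B$ determined by $x$, with $\PP(B)=e^{-b}>0$,
\[
\text{(R1)}\quad|\E[\bar x\mid B]|^2\le(1+b)\La,\qquad\quad
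\text{(R2)}\quad\|\E[\bar x\bar x^T\mid B]-\Sigma\|_F\le50(1+b)\La^2 .
\]
\end{definition}

Applying (R1) to a half-space shows that
$\PP(\ip{v,\bar x}\ge u)\le e^{1-u^2/\La}$ for unit vectors $v$ and $u>0$.  Since
$\tr\Sigma\le t/4$, condition (R1) alone therefore implies
\begin{equation}\label{subg}
\|\Sigma\|\le6\La,\qquad\|\Sigma\|_F^2\le2\La t,\qquad
\E e^{\ip{h,\bar x}}\le e^{C\La|h|^2}.
\end{equation}
Note also that always $|\bar x|^2\le t$.

\begin{lemma}[\rm Partition Lemma]\label{partition}
The support of any distribution $\mu$ on $\{0,1\}^t$ can be partitioned into pieces
so that the conditional distribution on each piece is regular, and the piece
containing a $\mu$-random point has entropy at most $t/\La$.
\end{lemma}
\begin{proof}
Let $\Sigma_A$ be the covariance matrix conditioned on $A$, and put
$\Psi(A)=\tr\Sigma_A+\log\det(I+\Sigma_A)$, so $0\le\Psi\le t/2$.  Repeatedly remove
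from the remaining part $S$ of the support a nonempty set $A$ that maximizes
$\La\log\mu(A)-\Psi(A)$.  Each time, $\mu(A)\ge e^{-t/(2\La)}\mu(S)$.  So the index
of the piece containing a random point has mean at most $e^{t/(2\La)}$, and hence
entropy at most $t/(2\La)+1$.

Fix a piece $A$, and put $\Sigma=\Sigma_A$ and $M=I+\Sigma$.  Let $B$ be a nonempty
proper subset of $A$, with conditional probability $q=e^{-b}$.  For
$B^*\in\{B,A-B\}$, let $z$ be the mean on $B^*$ minus the mean on $A$, and let
$\kappa_1,\dots,\kappa_t>-1$ be the eigenvalues of
$M^{-1/2}(\Sigma_{B^*}-\Sigma)M^{-1/2}$.  Then
\[
\Psi(A)-\Psi(B^*)=\tr\bigl((I+M^{-1})(\Sigma-\Sigma_{B^*})\bigr)
+\sum_j(\kappa_j-\log(1+\kappa_j)).
\]
Average over the two choices of $B^*$, with weights $q$ and $1-q$.  By the choice
of $A$, the average of the left side is at most
$\La(-q\log q-(1-q)\log(1-q))\le\La q(1+b)$.  On the right, $\Sigma-\Sigma_{B^*}$ has
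the same average as $zz^T$.  After this substitution all terms are nonnegative, so
for $B^*=B$ we obtain
\[
|z|^2+\sum_j(\kappa_j-\log(1+\kappa_j))\le\La(1+b).
\]
This proves (R1), and hence $\|M\|\le7\La$.  Since
$\kappa-\log(1+\kappa)\ge\frac14\min\{\kappa^2,|\kappa|\}$, we also get
$(\sum\kappa_j^2)^{1/2}\le6\La(1+b)$.  Thus $\|\Sigma_B-\Sigma\|_F\le42\La^2(1+b)$,
and adding $zz^T$ yields (R2).
\end{proof}

Next we compare a sum of regular vectors with a Gaussian vector, by replacing one
summand at a time.  Put $\lambda=t^{-0.3}$ and $\eps=t^{-0.14}$.

\begin{lemma}\label{sums}
Let $x$ be regular with covariance $\Sigma$, let $Y$ be a centered Gaussian vector
with covariance $\Sigma$, and let $S$ be the sum of $L$ independent copies of
$\lambda\bar x$.  If $\Phi$ is $1$-Lipschitz and $\psi(h)=\E\Phi(h+g)$, then for
$u>0$,
\[
\PP\bigl(\psi(S)\le\E\psi(\lambda\sqrt L\,Y)-u\bigr)\le4^Le^{-u/(2\eps)} .
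\]
\end{lemma}
\begin{proof}
Let $y$ be distributed as $\bar x$ conditioned on an event of probability $e^{-b}$.
We first show that
\begin{equation}\label{onestep}
|\E\psi(\lambda y)-\E\psi(\lambda Y)|\le(1+b)\eps .
\end{equation}
Since $\psi(h)=\E[\Phi(g)e^{\ip{h,g}-|h|^2/2}]$, the Hermite expansion of $\Phi$
gives
\[
\psi(h)=\psi(0)+\sum_{d\ge1}\frac{\ip{T_d,h^{\otimes d}}}{\sqrt{d!}},
\qquad\text{where }\sum_{d\ge1}\|T_d\|_F^2=\operatorname{Var}\Phi(g)\le1 .
\]
For $z\in\{y,Y\}$ we have $\|\E z^{\otimes d}\|_F^2=\E\ip{z,z'}^d$.  By
Cauchy--Schwarz, the terms with $d\ge3$ contribute to $\E\psi(\lambda z)$ at most
\begin{equation}\label{rem}
\Bigl(\sum_{d\ge3}\E|\lambda^2\ip{z,z'}|^d/d!\Bigr)^{1/2}
\end{equation}
in absolute value.  Put $\eta=\lambda^2\sqrt t=t^{-0.1}$ and
$\zeta=\eta\sqrt{(1+b)\La}$.

For $z=Y$, we have
$\E e^{r\ip{Y,Y'}}=\det(I-r^2\Sigma^2)^{-1/2}\le2$ when $|r|\,\|\Sigma\|_F\le1/2$.
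Hence $\E|\lambda^2\ip{Y,Y'}|^d\le(C\eta\sqrt\La)^dd!$, and \eqref{rem} is
$O((\eta\sqrt\La)^{3/2})$.  In particular, $|\E\psi(\lambda Y)-\psi(0)|\le1$.

For $z=y$, (R1) gives $\PP(|\ip{y,y'}|\ge r)\le2e^{1+2b-r^2/(\La t)}$, so
$\E|\lambda^2\ip{y,y'}|^d\le(C\zeta\sqrt d)^d$.  If $\zeta\le1$, then \eqref{rem} is
$O(\zeta^{3/2})$.  Bounding the terms with $d=1,2$ by (R1) and (R2), we find that
the left side of \eqref{onestep} is at most
\[
\lambda\sqrt{(1+b)\La}+50\lambda^2(1+b)\La^2+C\zeta^{3/2}\le(1+b)\eps .
\]
Suppose instead that $\zeta>1$.  The density of $\lambda y+g$ with respect to $g$
has second moment $\E e^{\lambda^2\ip{y,y'}}\le e^{C\zeta^2}$, so the relative
entropy is at most $C\zeta^2$.  By \eqref{transport}, the left side of
\eqref{onestep} is at most $C\zeta+1\le C\zeta^{3/2}\le(1+b)\eps$.  This proves
\eqref{onestep}.

Let $W=\E\psi(\lambda Y)-\psi(\lambda\bar x)$.  Applying \eqref{onestep} to the event
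$W\ge r$ yields $\PP(W\ge r)\le e^{1-r/\eps}$, and so
$\E e^{W/(2\eps)}\le1+e<4$.  Now let $S_i$ be the $i$th partial sum of $S$, and put
$\psi_i(h)=\E\psi(h+\lambda\sqrt{L-i}\,Y)$.  Each translate of $\psi_i$ arises from a
$1$-Lipschitz function as $\psi$ does from $\Phi$, and
$\E\psi_i(h+\lambda Y)=\psi_{i-1}(h)$.  Hence, given the first $i-1$ summands,
$\exp((\psi_{i-1}(S_{i-1})-\psi_i(S_i))/(2\eps))$ has mean at most $4$.  Multiply over
$i\in[L]$ and apply Markov's inequality.
\end{proof}

\begin{proposition}[\rm Anticoncentration Bound]\label{anti}
Let $x$ and $y$ be independent regular vectors with covariances $\Sigma$ and
$\widetilde\Sigma$.  If $\tau=\tr(\Sigma\widetilde\Sigma)\ge t/\La^{13}$, then for
every $p$,
\[
\PP(|\ip{x,y}-p|\le t^{0.4})\le Ct^{-0.05}.
\]
\end{proposition}
\begin{proof}
Esseen's inequality~\cite{Ess} states that every real random variable $W$ satisfies
$\PP(|W-p|\le1/T)\le\frac CT\int_0^T|\E e^{\ii\omega W}|\,d\omega$.  Taking
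$T=t^{-0.4}$, it suffices to show that $|\E e^{\ii\omega\ip{x,y}}|\le3/t$ for
$t^{-0.45}\le\omega\le t^{-0.4}$.  Suppose that this fails at $\omega$.  We construct
a Lipschitz function that violates Lemma~\ref{sums}.

Put $R=\omega\sqrt t$, $L=\lceil R^2t^{1/4}\rceil$, and $\rho=\omega/\lambda$, and let
\[
E_1=L\La+\La\rho^4t,\qquad E_2=L\omega^2\tau .
\]
Here $t^{0.05}\le R\le t^{0.1}$, $\rho^4t=R^4t^{0.2}$, and $E_2\ge LR^2/\La^{13}$.  It
follows that
\begin{equation}\label{params}
E_1=o(E_2),\qquad\sqrt{E_2}\ge Lt^{-0.13},\qquad\lambda^2L\|\Sigma\|\le1 .
\end{equation}

Let $\chi(y)=\E_xe^{\ii\omega\ip{\bar x,y}}$.  Since $\E|\chi(y)|>3/t$, we have
$|\chi(y)|\ge1/t$ with probability at least $2/t$.  If the event
$\bar y^T\Sigma\bar y<\tau/2$ has probability $e^{-b}$, then (R2) for $y$ gives
$\tau/2\le50(1+b)\La^2\|\Sigma\|_F$, so $b\ge t^{1/2-o(1)}$.  Therefore the set $B$ of
values of $y$ with $|\chi(y)|\ge1/t$ and $\bar y^T\Sigma\bar y\ge\tau/2$ has
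probability at least $1/t$.  Let $w(y)=(|\chi(y)|/\chi(y))^L$ on $B$ and $w(y)=0$
elsewhere.  For $h\in\R^t$, define
\[
F(h)=\E_y\bigl[w(y)e^{\ii\rho\ip{\bar y,h}+\rho^2|\bar y|^2}\bigr],\qquad
F_0(h)=\E F(h+g+g')=\E_y\bigl[w(y)e^{\ii\rho\ip{\bar y,h}}\bigr].
\]
Take $Y$ and $S$ as in Lemma~\ref{sums}.  For $0\le\nu\le\lambda^2L$, expand $|F|^2$
using $y$ and $y'$, and integrate out the Gaussian vectors.  This gives
\begin{equation}\label{second}
\E|F(h+\sqrt\nu\,Y+g+g')|^2
\le e^{-\nu\rho^2\tau/2}\,\E e^{\rho^2\bar y^T(2I+\nu\Sigma)\bar y'}
\le e^{C\La\rho^4t-\nu\rho^2\tau/2},
\end{equation}
where the first step uses the definition of $B$, and the second uses \eqref{subg}
and \eqref{params}.

Let $\delta=t^{-L-1}/4$ and $U=\{h\colon|F(h)|\ge\delta\}$.  We have $|F_0|\le1$ and
\[
\E\bigl[e^{\ii\rho\ip{\E y,S}}F_0(S)\bigr]=\E_y[w(y)\chi(y)^L]\ge4\delta .
\]
Hence $|F_0(S)|\ge2\delta$ with probability at least $2\delta$.  If
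$|F_0(h)|\ge2\delta$, then the points of $U$ contribute at least $\delta$ to
$\E|F(h+g+g')|$.  By Cauchy--Schwarz and \eqref{second} with $\nu=0$, such an $h$
satisfies
\begin{equation}\label{often}
\PP(h+g+g'\in U)\ge\delta^2e^{-C\La\rho^4t}\ge e^{-CE_1}.
\end{equation}
On the other hand, Markov's inequality and \eqref{second} with $\nu=\lambda^2L$ give
\begin{equation}\label{rare}
\PP(\lambda\sqrt L\,Y+g+g'\in U)\le\delta^{-2}e^{C\La\rho^4t-E_2/2}\le e^{-E_2/3}.
\end{equation}

Define $\Phi\ge0$ by $e^{-\Phi(h)^2/2}=\PP(h+g'\in U)$; it is finite because $U$ has
positive measure.  The gradient of $-\Phi^2/2$ is $\E[g'\mid h+g'\in U]$.  Applying
\eqref{transport} to linear functions shows that this vector has norm at most
$\Phi(h)$.  Thus $\Phi$ is $1$-Lipschitz.  Let $\psi(h)=\E\Phi(h+g)$ and
$M=\E\psi(\lambda\sqrt L\,Y)$.

By Gaussian concentration, the probability in \eqref{often} is
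$\E e^{-\Phi(h+g)^2/2}\le2e^{-\psi(h)^2/8}$.  So $\psi(S)\le C\sqrt{E_1}$ with
probability at least $2\delta$.  By Markov's inequality,
$\Phi(\lambda\sqrt L\,Y+g)\le2M$ with probability at least $1/2$.  So \eqref{rare}
gives $\frac12e^{-2M^2}\le e^{-E_2/3}$, and $M\ge\sqrt{E_2}/3$.  Now \eqref{params} and
Lemma~\ref{sums} yield
\[
e^{-3L\La}\le2\delta\le\PP(\psi(S)\le M/2)\le4^Le^{-M/(4\eps)}
\le4^Le^{-Lt^{0.01}/12},
\]
which is false for large $t$.
\end{proof}

\section{Graphs Requiring Superlinear Size}

We now show that a list of sets with nearly equal intersection sizes carries little
information.  Then we use Lemma~\ref{rigid} to make two such lists encode an
arbitrary bipartite graph.

\begin{lemma}\label{dimension}
If $x$ is regular and its covariance $\Sigma$ has exactly $d$ eigenvalues exceeding
$\La^{-5}$, then $H(x)\le2d+4t/\La$.
\end{lemma}
\begin{proof}
Build a set $J$ of coordinates greedily.  Add a coordinate whenever its best affine
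predictor from the coordinates already in $J$ has mean squared error exceeding
$3\La^{-2}$.  The principal minor $\det\Sigma_J$ is the product of these errors.  If
$|J|=j>2d$, then eigenvalue interlacing gives the contradiction
\[
(3\La^{-2})^j<\det\Sigma_J\le(6\La)^d\La^{-5(j-d)}\le(6\La^{-4})^{j/2}.
\]
Hence $|J|\le2d$.  Given $x_J$, every other coordinate has expected conditional
variance at most $3\La^{-2}$.  The entropy of a bit is at most twice its standard
deviation, so each of these coordinates has conditional entropy at most $4/\La$.
\end{proof}

\begin{lemma}[\rm Entropy Bound]\label{entropy}
Let $x_1,\dots,x_m$ be exchangeable random vectors in $\{0,1\}^t$, where
$t/\La\le m\le t$.  If $\PP(|\ip{x_1,x_2}-p|>t^{0.4})\le t^{-0.3}$ for some fixed
$p$, then $H(x_1,\dots,x_m)\le Ct^2(\log\La)/\La$.
\end{lemma}
\begin{proof}
Let $X_s=(x_1,\dots,x_s)$ and $h_s=H(x_{s+1}\mid X_s)$.  By exchangeability,
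$h_s-h_{s+1}$ is the conditional mutual information $I(x_{s+1};x_{s+2}\mid X_s)$, so
$h_s$ is nonincreasing.  We claim that
\begin{equation}\label{drop}
h_s-h_{s+1}\ge\frac{\La h_s^2}{1200t^2}\qquad
\text{when }s\le m/2\text{ and }h_s\ge10t/\La .
\end{equation}

Given $X_s$, all later vectors have the same distribution.  Partition its support
by Lemma~\ref{partition}.  For $u>s$, let $\Sigma_u$ be the covariance of the piece
containing $x_u$.  Let $P_u$ be the orthogonal projection onto the span of the
eigenvectors of $\Sigma_u$ with eigenvalues exceeding $\La^{-5}$, and put
$\beta=\E\tr P_u/t$.  Lemmas~\ref{partition} and~\ref{dimension} give
$h_s\le2\beta t+5t/\La$.  Hence $\beta\ge h_s/(4t)\ge1/\La$.

By Cauchy--Schwarz, $\sum_{u,v>s}\tr(P_uP_v)\ge(\sum_{u>s}\tr P_u)^2/t$.  Taking
expectations and removing the diagonal terms, we find
\[
\E\tr(P_{s+1}P_{s+2})\ge\beta^2t-\frac t{m-s}\ge\beta^2t-2\La .
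\]
This trace is always at most $t$, so it is at least $t/(4\La^2)$ with probability at
least $\beta^2/2$.  In that case $\tr(\Sigma_{s+1}\Sigma_{s+2})\ge t/\La^{13}$, since
$\Sigma_u-\La^{-5}P_u$ is positive semidefinite.  Consider the event that
\[
\tr(\Sigma_{s+1}\Sigma_{s+2})\ge t/\La^{13}\qquad\text{and}\qquad
|\ip{x_{s+1},x_{s+2}}-p|\le t^{0.4}.
\]
Its probability $q$ is at least $\beta^2/2-t^{-0.3}\ge\beta^2/3$.

Let $q'$ be the probability of this event when $x_{s+1}$ and $x_{s+2}$ are instead
drawn independently given $X_s$.  After conditioning on $X_s$ and on their pieces,
these vectors are independent and regular, so $q'\le Ct^{-0.05}$ by
Proposition~\ref{anti}.  The mutual information $h_s-h_{s+1}$ is the relative entropy
of the true joint distribution with respect to this second one.  By the data
processing inequality,
\[
h_s-h_{s+1}\ge q\log\frac q{q'}+(1-q)\log\frac{1-q}{1-q'}
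\ge q\log\frac q{eq'}\ge\frac{\beta^2}3\cdot\frac\La{25}.
\]
This proves \eqref{drop}.

While $h_s\ge10t/\La$, \eqref{drop} shows that $1/h_s$ grows by at least
$\La/(1200t^2)$ at each step.  Since $s\le t$, we conclude in all cases that
$h_s\le1200t^2/(\La s)$ for $1\le s\le m/2$.  Also $h_s\le t$, and therefore
\[
H(x_1,\dots,x_m)=\sum_{s<m}h_s\le2t+2\sum_{s=1}^t\min\Bigl\{t,\frac{1200t^2}{\La s}\Bigr\}
\le\frac{Ct^2\log\La}\La .\qedhere
\]
\end{proof}

\begin{theorem}\label{lower}
There is a constant $c>0$ such that for large $n$, some $n$-vertex graph $G$
satisfies $\theta(G)>cn\sqrt{\log n/\log\log n}$.
\end{theorem}
\begin{proof}
Let $m=2\lfloor n/4\rfloor$ and $t=\lfloor cn\sqrt{\log n/\log\log n}\rfloor$, so
$t/\La\le m\le t$ for large $n$.  Place copies of $K_{m/2,m/2}$ on disjoint vertex
sets $U$ and $W$, and add $n-2m$ isolated vertices.  Consider the $2^{m^2}$ graphs
obtained by adding an arbitrary set of edges joining $U$ to $W$.

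Suppose that each of them has $\theta(G)\le t$, and fix one representation of each by
subsets of $[t]$.  The thresholds lie in $[t]$, so at least $2^{m^2}/t$ of the graphs
use the same threshold $p$.  Choose one of these uniformly at random, and let $f$ be
its representation.

List the incidence vectors of the sets assigned to $U$ in a uniformly random order.
This list $x_1,\dots,x_m$ is exchangeable, and Lemma~\ref{rigid} gives
$\E|\ip{x_1,x_2}-p|\le t/(m-1)\le2\La$.  By Markov's inequality, Lemma~\ref{entropy}
applies.  The list and the order together determine $f$ on $U$, and the same argument
applies to $W$.  Since the sets assigned to $U\cup W$ determine the graph,
\[
m^2\log2-\log t\le\frac{Ct^2\log\La}\La+2\log m!=(Cc^2+o(1))n^2 .
\]
The left side is $(\frac14\log2+o(1))n^2$, so this is false when $c$ is small.
\end{proof}

We conjecture that Corollary~\ref{upper} gives the correct order.  Heuristically,
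Lemma~\ref{rigid} forces $\Omega(n^2)$ intersection sizes to be nearly exact, each at
a cost of $\Omega(\log n)$ bits, while a representation contains only $nt$ bits.
Theorem~\ref{lower} makes only part of this count rigorous.  It also remains open
whether representations of size $O(n\log n)$ can be found in polynomial time.

\end{document}
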